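# A short proof of the $L_\infty$-locality bound for three-dimensional Hilbert curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haverkort proved that a curve that fills a cube octant by octant cannot have $L_\infty$-locality below $189/20=9.45$, the value of his Neptunus curve. We give a simpler proof. Every cell of such a curve contains four consecutive smaller cells that stretch over three layers of the grid. In a suitably chosen cell, repeated refinement of these four cells yields the bound. The proof needs no figures, no enumeration of patterns and no computer calculations.

## 1 Introduction

A space-filling curve puts the points of a square or a cube in a linear order. The first examples are due to Peano [8] and Hilbert [4]. Hilbert's curve completes one quadrant of a square before it moves on to the next, and it does the same within each quadrant. In three dimensions there are infinitely many curves that treat the octants of a cube in this way. Applications usually require that a short section of the curve stays within a small region, so one may ask how well the best of these curves can do.

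For distances in the $L_\infty$-metric, Haverkort [2, Theorem 1] answered this question: no poly-Hilbert curve has $L_\infty$-locality less than $189/20$. This paper gives a new proof of that theorem. (The count of self-similar curves in [2] is a separate result, obtained by exhaustive search, and we do not discuss it.) The proof has three ingredients:

- a rule that tells us how many cells a section of the curve needs when we refine the grid (Lemma 1);
- two inequalities, due to Haverkort, which we obtain from this rule (Lemma 2);
- the fact that every cell contains four consecutive smaller cells that do not fit in a $2\times2\times2$ block, whatever the locality of the curve may be (Lemma 3).

Below, we first fix the definitions and compare our approach with previous work. After that we prove the three lemmas and derive the theorem from them.

## 2 Defining scanning orders and their locality

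The *cells of level $n$* are the $8^n$ closed cubes of the regular grid of width $2^{-n}$ in the unit cube. A *scanning order* specifies, for each cell, an order of its eight octants. This determines an order of all cells on each level, in which the cells inside any larger cell are consecutive. The words *predecessor*, *successor* and *consecutive* always refer to cells of the same level.

The mono-Hilbert and poly-Hilbert curves of [2] are the scanning orders that are generated by one or by several recursive rules, and in which consecutive cells always touch. We will not need either assumption.

Let $C(p,q)$ be the set of points visited between $p$ and $q$. The *$L_\infty$-locality* of the order is
$$\mathrm{WL}_\infty=\sup_{p\ne q}\frac{\|p-q\|_\infty^3}{\mathrm{vol}(C(p,q))}.$$

A *$(w,\ell)$-section* is a sequence of at most $\ell$ consecutive cells whose bounding box has a side of at least $w$ cell widths. We can choose $p$ and $q$ in the interiors of these cells, arbitrarily close to the two ends of the box, and then $C(p,q)$ is contained in the section. Hence:
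$$\text{if there is a $(w,\ell)$-section, then }\ \mathrm{WL}_\infty\ge w^3/\ell. \tag{1}$$

A face of a cell $C$ is an *entry face* if the predecessor of $C$ lies on the other side of the plane of that face. It is an *exit face* if the successor does. A cell that is entered or left diagonally has several such faces.

Let $\mathrm{in}(C)$ be the smallest $k\ge0$ such that, for each entry face, one of the first $k$ octants of $C$ does not touch that face. Define $\mathrm{out}(C)$ in the same way, using the exit faces and the last $k$ octants. Only four octants touch any given face, so both numbers lie in $\{0,\dots,5\}$.

## 3 Previous results on the $L_\infty$-locality of cube-filling curves

Locality measures of this type were studied by Gotsman and Lindenbaum [1] and by Niedermeier et al. [7], who proved $\mathrm{WL}_\infty\ge8.25$ for arbitrary cube-filling curves. Korneev and Shchepin [5] developed algorithms to evaluate $\mathrm{WL}_\infty$ for a given curve; I have not had access to their full text. Malykhin and Shchepin [6] obtained lower bounds for the Euclidean version of the measure.

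Haverkort [2] constructed the Neptunus curve, computed that it has $\mathrm{WL}_\infty=9.45$, and proved the matching lower bound. His later article [3] does not cover this result, and I know of no other proof.

His proof works with the *tail* and the *head* of a cell; essentially, these consist of $\mathrm{in}(C)-1$ and $\mathrm{out}(C)-1$ octants. From two constraints, the *always-turn* and *stick-six* rules, he deduces that there is a section of the curve in which heads and tails have constant sizes on every level. This leaves three possible pairs of sizes per level. He then shows that consecutive cells in that section share faces, by comparing heads and tails with respect to two separating planes. He excludes one of the three pairs by assembling traversals of $4\times4\times4$ and $8\times8\times8$ grids in figures. The other two pairs lead to a configuration that gives the bound.

We keep his two constraints (Lemma 2), his use of them to make the sizes constant, and his final configuration. The order of octants displayed in the proof of Lemma 3 is his pattern for heads and tails of size three. The simplification comes from finding the final configuration *first*, independently of the two constraints:

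- We never have to determine the sizes of heads and tails or distinguish cases by them.
- Face-sharing becomes immediate, because three octants cannot lie along one edge.
- An argument about three consecutive cells replaces the assembly of traversals.
- We need constant sizes on only finitely many levels at a time, which the pigeonhole principle provides.

In addition, all numerical estimates now come from a single refinement rule.

## 4 Refining sections

**Lemma 1.** *Every $(w,\ell)$-section with $w\ge2$ has two cells $A$ and $B$, with $A$ before $B$, such that the octants of the cells of the section include a*
$$\bigl(2w,\ 8(\ell-2)+\mathrm{out}(A)+\mathrm{in}(B)\bigr)\text{-section}.$$

*Proof:* Say the section has height at least $w$. Drop cells from its ends as long as this remains true, and let $A$ and $B$ be the first and the last remaining cell. Since neither can be dropped, one of them is the only remaining cell in the lowest layer, and the other is the only one in the highest layer. Say $A$ is the lowest. Then the top of $A$ is an exit face and the bottom of $B$ is an entry face. So the last $\mathrm{out}(A)$ octants of $A$ reach the bottom of $A$, and the first $\mathrm{in}(B)$ octants of $B$ reach the top of $B$. Together with the at most $8(\ell-2)$ octants between $A$ and $B$, they form the required section. ∎

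In particular, a $(w,\ell)$-section with $w\geq 2$ always yields a $(2w,8\ell-6)$-section.

**Lemma 2.** *If $\mathrm{WL}_\infty<10$, then for every cell $C$, and for its successor $C'$ if it has one,*
$$\mathrm{in}(C)+\mathrm{out}(C)\le8\qquad\text{and}\qquad \mathrm{out}(C)+\mathrm{in}(C')\ge8 .$$

*Proof:* The first inequality is trivial if one of its terms is zero. Otherwise, let $F$ and $G$ be an entry face and an exit face that determine $\mathrm{in}(C)$ and $\mathrm{out}(C)$. If they were opposite faces, then $C$ with its predecessor and successor would be a $(3,3)$-section. This would yield a $(6,18)$-section, and by (1), $\mathrm{WL}_\infty\ge12$. So $F$ and $G$ are adjacent or equal, and at least two octants of $C$ touch neither. If these come in positions $i<j$, then $\mathrm{in}(C)+\mathrm{out}(C)\le i+(9-j)\le8$.

For the second inequality, observe that $C$ and $C'$ form a $(2,2)$-section. If $\mathrm{out}(C)+\mathrm{in}(C')\le7$, Lemma 1 would give a $(4,7)$-section. This would yield an $(8,50)$-section, and $\mathrm{WL}_\infty\ge512/50>10$. ∎

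## 5 Finding four cells that stretch over three layers

**Lemma 3.** *In any scanning order, every cell $Q$ contains a $(3,4)$-section whose cells are one to four levels below $Q$.*

*Proof:* Suppose $Q$ does not. In this proof we only consider cells inside $Q$, and we count levels from $Q$.

*Consecutive cells share a face.* Let $C$ and $C'$ be consecutive cells on level 1, 2 or 3. The first three octants of $C'$ touch every entry face of $C'$, since otherwise they would form a $(3,4)$-section with the last octant of $C$. Likewise, the last three octants of $C$ touch every exit face of $C$.

The cells $C$ and $C'$ touch, as they do not form a $(3,2)$-section. If they did not share a face, then $C'$ would have two adjacent entry faces. But only two octants touch both of these, not three. So on these levels, each step from a cell to its successor is an $x$-step, a $y$-step or a $z$-step, according to the axis to which it is parallel.

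*The order within a cell is forced.* Call a cell of level 1 or 2 *inner* if its predecessor and successor also lie in $Q$. An inner cell has one entry face $F$ and one exit face $G$. These are not opposite, because there is no $(3,3)$-section. They are not equal, because six octants cannot touch one face. So they meet in an edge, which we call the *hinge* of the cell.

Say the cell is entered by an $x$-step and left by a $y$-step, so that the hinge is parallel to the $z$-axis. The octants form four columns of two, parallel to the hinge. We label the columns $FG$, $F$, $G$ and $\emptyset$, by the faces they touch.

The first three and the last three octants use up all six octants that touch $F$ or $G$. Hence column $\emptyset$ takes positions four and five, and the first three positions go to column $F$ and one octant of column $FG$. That octant is not the third, since it shares no face with column $\emptyset$. It is not the second, since it shares a face with only one octant of column $F$. So it is the first. The same reasoning applies at the other end, and the order is
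$$FG\xrightarrow{\,y\,}F\xrightarrow{\,z\,}F\xrightarrow{\,x\,}\emptyset\xrightarrow{\,z\,}\emptyset\xrightarrow{\,y\,}G\xrightarrow{\,z\,}G\xrightarrow{\,x\,}FG. \tag{2}$$
In particular, the first and the last octant of an inner cell are the two octants along its hinge. We call this the *hinge rule*.

*The hinges do not fit together.* The seven steps between the octants of $Q$ use all three axes. Successive steps use different axes, because the six middle octants are inner. As the steps cannot just alternate between two axes, some three successive steps use three different axes. Name the axes so that these steps are
$$\xrightarrow{\,x\,}C\xrightarrow{\,y\,}C'\xrightarrow{\,z\,},$$
and take $z$ to be vertical.

Let $D_1,D_2$ be the last two octants of $C$, and let $D_3$ be the first octant of $C'$. All five of these cells are inner. By (2), the last two steps within $C$ are a $z$-step and an $x$-step. Also by (2), the first step within $C'$ is parallel to the step that leaves $C'$. So we have
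$$\xrightarrow{\,z\,}D_1\xrightarrow{\,x\,}D_2\xrightarrow{\,y\,}D_3\xrightarrow{\,z\,}.$$

Both $z$-steps cross the horizontal plane $P$ that bisects $C$ and $C'$. Thus $P$ contains the entry face of $D_1$ and the exit face of $D_3$. By the hinge rule, the last octant of $D_1$ and the first octant of $D_3$ touch $P$. The steps from the former into $D_2$, and from $D_2$ to the latter, are horizontal. So the first and the last octant of $D_2$ both touch $P$.

However, the hinge of $D_2$ is vertical, so one of these two octants lies on top of the other. Since $P$ contains the top or the bottom face of $D_2$, only one of them can touch $P$: a contradiction. ∎

## 6 Proving the lower bound

**Theorem 1.** *Every scanning order has $\mathrm{WL}_\infty\ge189/20$. In particular, no poly-Hilbert curve has $\mathrm{WL}_\infty<9.45$.*

*Proof:* We may assume $\mathrm{WL}_\infty<10$. By Lemma 2, consecutive cells $C$ and $C'$ satisfy
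$$\mathrm{in}(C)\le8-\mathrm{out}(C)\le\mathrm{in}(C').$$
So on each level, the value of $\mathrm{in}$ never decreases along the order, and therefore it changes at most five times.

Fix $m\ge1$, and choose $n$ such that $8^n>5(m+3)$. On the levels $n+1,\dots,n+m+3$ there are at most $5(m+3)$ changes in total, so some cell $Q$ of level $n$ contains none of them. For any two cells $A,B\subset Q$ on one of these levels, we then have
$$\mathrm{out}(A)+\mathrm{in}(B)=\mathrm{out}(A)+\mathrm{in}(A)\le8.$$
Hence, within $Q$ and on these levels, Lemma 1 turns a $(w,\ell)$-section into a $(2w,8\ell-8)$-section.

By Lemma 3, $Q$ contains a $(3,4)$-section on one of the levels $n+1,\dots,n+4$. Refining it $m$ times gives sections with parameters
$$(6,24),\quad(12,184),\quad\dots,\quad\Bigl(3\cdot2^m,\ \frac{20\cdot8^m+8}{7}\Bigr).$$
By (1), we get $\mathrm{WL}_\infty\ge189/(20+8^{1-m})$. This holds for every $m$, so $\mathrm{WL}_\infty\ge189/20$. ∎

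## 7 Conclusions

We have seen that the bound of $189/20$ follows from two independent facts. Sections of four cells that stretch over three layers occur everywhere. If the locality is below 10, then in most places a refinement turns $\ell$ cells into at most $8\ell-8$ while doubling the width. By Haverkort's computation for the Neptunus curve, the resulting bound cannot be improved.

Both facts rely on the octants of each cell being visited consecutively. Our argument therefore does not improve the lower bound of 8.25 for arbitrary cube-filling curves.
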